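\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\title{\sc Picard-type theorems for the gradient of an entire minimal graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a non-affine entire solution of the minimal surface equation in $\R^N$. We prove, with no assumption on its growth or its tangent cones, that {\it seven independent directional derivatives of $u$ jointly take every value in $\R^7$}. The optimal number eight is obtained if no singular minimizing cone in $\R^8$ has a homology sphere as its link. We also show that {\it any} two directional derivatives, independent modulo a subspace of dimension at most $N-8$, take every value in $\R^2$, and we determine the optimal exponent for the size of the discs that they cover.
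\end{abstract}

\section{Introduction and main results}

We study the values taken by the gradient of a smooth solution of
\begin{equation}\label{mse}
{\rm div}\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=0\qquad\text{in }\R^N.
\end{equation}
Non-affine solutions exist if and only if $N\ge8$, by the work of Bernstein \cite{Ber}, De Giorgi \cite{DG}, Almgren \cite{Alm}, Simons \cite{Sim} and Bombieri, De Giorgi and Giusti \cite{BDG}. In these dimensions there is a sequence of theorems of Liouville type. The solution is affine if its gradient is bounded (Moser \cite{Mos}), if $N-1$ partial derivatives are bounded (Bombieri and Giusti \cite{BG}), or if $N-1$ of them have a one-sided bound (Farina \cite{F1}). Farina \cite{F2} then lowered the last number to the optimal $N-7$. Slow growth of the whole gradient also forces flatness (Ecker and Huisken \cite{EH}, Simon \cite{S08}).

For other classes of minimal hypersurfaces, flatness is known when the Gauss map omits a neighbourhood of a great sphere of codimension two (Solomon \cite{Sol}, for minimizing boundaries with vanishing first Betti number) or of a half-equator (Jost, Xin and Yang \cite{JXY}, Ding \cite{Ding}).

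In all these results the Gauss map avoids an open set. Here we prove theorems of Picard type, in which a single omitted value is enough. We write $\pi_V$ for the orthogonal projection onto a subspace $V$. The \emph{link} of a cone is the intersection of its boundary with the unit sphere, and homology has integer coefficients.

\begin{theorem}\label{main}
Let $u$ be a non-affine solution of \eqref{mse}.
\begin{itemize}
\item[(a)] There is a subspace $V\subset\R^N$ of dimension $7$ such that $\pi_V\nabla u:\R^N\to V$ is surjective.
\item[(b)] The same holds with $\dim V=8$, provided that
\begin{equation}\tag{H}
\text{no singular minimal cone in $\R^8$ has a homology sphere as its link.}
\end{equation}
\item[(c)] The Hessian of $u$ has rank at least $8$ at some point.
\end{itemize}
\end{theorem}

The number $8$ in (b) and (c) is optimal for every $N\ge8$: a solution from \cite{BDG}, regarded as a function of $N$ variables, has its gradient in a copy of $\R^8$.

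We do not prove (H), so part (b) is conditional. It is the only statement in this paper that uses (H). Halavati, Lihn and Spolaor have announced that the only singular minimal cones in $\R^8$ are those with links $S^3\times S^3$ and $S^2\times S^4$ (see the report in \cite{Str}), and this would imply (H). The analogue of (H) fails in some higher dimensions \cite{Cui}.

Parts (a) and (b) come from a more precise result. Let $U=\{(x,t):t<u(x)\}$. By a \emph{model} of $u$ we mean a limit of translates and dilates of $U$ which has the form
\begin{equation}\label{model}
K=P\times W\times\R,\qquad \R^N=V\oplus W,\quad V\perp W,
\end{equation}
where $P\subset V$ is a minimal cone whose singular set is exactly $\{0\}$. Necessarily $\dim V\ge8$.

\begin{theorem}\label{models}
Let $u$ be a non-affine solution of \eqref{mse}.
\begin{itemize}
\item[(i)] There are a model \eqref{model} of $u$ and a subspace $V_0\subset\R^N$, with $\dim V_0\ge\dim V-1$, such that $\pi_{V_0}\nabla u:\R^N\to V_0$ is surjective.
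\item[(ii)] If \eqref{model} is any model of $u$ and the link of $P$ is not a homology sphere, then $\pi_V\nabla u:\R^N\to V$ is surjective.
\end{itemize}
\end{theorem}

For instance, when $N=8$ every blow-down is a model. Hence $\nabla u$ maps $\R^8$ onto $\R^8$ unless the link is a homology sphere. More generally, if $N-8$ partial derivatives have a one-sided bound, then every blow-down is a model by \cite[Theorem 1.2]{F2}, and the same conclusion holds for the remaining eight derivatives.

In Theorem \ref{main} the subspace depends on $u$. For two derivatives, the directions can be prescribed and the result becomes quantitative. Set
\[
\gamma_N=\frac{N-3}{2}-\sqrt{\Big(\frac{N-3}{2}\Big)^2-(N-2)},
\]
so that $\gamma_8=2$ and $\gamma_N>1$ for all $N\ge8$.

\begin{theorem}\label{bloch}
Let $u$ be a non-affine solution of \eqref{mse}. There are a subspace $W\subset\R^N$, with $\dim W\le N-8$, and radii $R_j\to\infty$ with the following property. If $v_1,v_2\in\R^N$ are linearly independent modulo $W$ and $0\le\gamma<\gamma_N$, then for all large $j$
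\begin{equation}\label{disc}
(\partial_{v_1}u,\partial_{v_2}u)\big(\{R_j<|x|<2R_j\}\big)\supset\{p\in\R^2:|p|\le R_j^{\gamma}\}.
\end{equation}
In particular, $(\partial_{v_1}u,\partial_{v_2}u)$ takes every value in $\R^2$ outside every ball.
\end{theorem}

The bound on $\dim W$ is optimal, again by the cylindrical examples. No exponent larger than $\gamma_N$ is possible, because the solutions asymptotic to cylinders over quadratic cones have gradient growth of that order \cite{BDG,S89,S08}. The lower bound for the size of the whole gradient is due to Simon \cite{S08}, and we use it. The new point in \eqref{disc} is that no value is omitted. The theorem of \cite{F2} is the case $\gamma=0$ of the following consequence.

\begin{corollary}\label{growth}
Let $N\ge8$ and $0\le\gamma<\gamma_N$. Suppose that $u$ solves \eqref{mse} and that, for $N-7$ indices $\alpha$, one of the two functions $\pm\partial_\alpha u$ is bounded above by $C(1+|x|)^\gamma$. Then $u$ is affine.
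\end{corollary}

Two ideas from earlier work enter the proofs. Vertical translates of the graph are used to reach minimal hypersurfaces on one side of a cone, as in \cite{S89}. The argument of a pair of components of the normal is used as in \cite{Sol}, although here we must allow this pair to vanish on the limit cone. We do not settle the question whether all solutions of \eqref{mse} have polynomial growth, and our proofs do not depend on its answer.

\section{Proofs}

A \emph{minimal set} in $\R^m$ is an open set $E$ of least perimeter whose topological boundary is non-empty and equals the support of its perimeter measure. Cones have vertex $0$ unless stated otherwise, and sets converge in $L^1_{loc}$. On $\Reg\partial E$ we write $\nu$ for the outer normal and $A$ for the second fundamental form. A \emph{Jacobi field} is a solution of $\Delta\varphi+|A|^2\varphi=0$. Examples are $\nu\cdot v$, for constant $v$, and $\nu\cdot X$, where $X$ is the position vector. We use the following known facts; see \cite{G,S83} when no other reference is given.

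\begin{itemize}
\item[(M1)] $\Reg\partial E$ is analytic, stable and connected \cite{BG}, and $\dim\Sing\partial E\le m-8$. A sequence of minimal sets whose boundaries meet a fixed ball has a subsequence converging to a minimal set. The perimeter measures converge, and the boundaries converge locally in the Hausdorff sense. The convergence is smooth and one-sheeted near compact subsets of the regular part of the limit. There, by interior estimates, Jacobi fields which are bounded in $L^1$ are locally bounded in $C^1$.

\item[(M2)] Density ratios are monotone, and they are constant only for cones. Minimal cones other than half-spaces have density at least $1+\varepsilon(m)$. The \emph{spine} of a minimal cone $K$ is the subspace $L(K)=\{v:K+sv=K\ \forall s\in\R\}$. At points of $\partial K\setminus L(K)$ the density is strictly smaller than at $0$.

\item[(M3)] If $E\subset F$ are minimal sets in $\R^m$ and $\partial E\cap\partial F\ne\emptyset$, then $E=F$ \cite{S87}.

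\item[(M4)] If $K$ is a singular minimal cone and $K+v\subset K$, then $v\in L(K)$ (\cite[Lemma 2.3]{GMM}, \cite[Proposition 2.1]{F2}).

\item[(M5)] If $\partial E$ is smooth, $\psi\ge0$ is superharmonic on $\partial E$, and $B_R$ is centred on $\partial E$, then \cite{BG}
\[
R^{1-m}\int_{\partial E\cap B_R}\psi\le C(m)\inf_{\partial E\cap B_R}\psi .
\]

\item[(M6)] Let $\Sigma\subset\R^{N+1}$ be a complete hypersurface and let $r<N$ be the maximal rank of $A$. Through each point where $A$ has rank $r$ there passes an entire affine subspace of dimension $N-r$ which lies in $\Sigma$ and along which $\nu$ is constant \cite{CK,Fe}.
\end{itemize}

From now on $u$ is a non-affine solution with $u(0)=0$, $M=\partial U$ is its graph, and $e=e_{N+1}$. On $M$ we have
\[
\nu=\frac{(-\nabla u,1)}{\sqrt{1+|\nabla u|^2}}.
\]
Let $\cL$ be the family of minimal sets which are limits of sequences $U_j=(U-X_j)/r_j$, with $X_j\in\R^{N+1}$ and $r_j>0$. Each such $U_j$ is the subgraph of a solution $u_j$, and $\nabla u_j$ has the same range as $\nabla u$. The family $\cL$ is closed under translations, dilations and limits.

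Every $F\in\cL$ satisfies $F-se\subset F$ for $s\ge0$. Thus $\nu\cdot e\ge0$ on $\Reg\partial F$, and by (M4) the spine of every singular cone in $\cL$ contains $e$. This applies to the blow-downs of $U$, which are singular by (M2) because $U$ is not a half-space.

\begin{proof}[Proof of Theorem \ref{models} (i)]
\emph{Step 1: a model of least density.} By (M1) and (M2), the singular cones in $\cL$ form a non-empty compact family on which the density is continuous. Choose such a cone $K$ of least density $\Theta$, and write its spine as $L=W\times\R$. At a point of $\partial K\setminus L$, a tangent cone belongs to $\cL$ and has density less than $\Theta$, so it is a half-space. Hence $\Sing\partial K=L$, and $K$ is a model. Put $n=\dim V$, so that $\dim L=N+1-n$.

We claim that
\begin{equation}\label{inside}
\begin{gathered}
\text{if $G\in\cL$, $G\subset K$ and $G\neq K$, then $\overline G\subset K$,}\\
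\text{$G/s\to K$ as $s\to\infty$, and $\partial G$ is smooth.}
\end{gathered}
\end{equation}
The first assertion is (M3). Any blow-down of $G$ is contained in $K$ and has $0$ on its boundary, so it equals $K$ by (M3). This proves the second assertion, and shows that $G$ has density $\Theta$ at infinity. At a singular point $X\in\partial G$ the density would be at least $\Theta$, by the choice of $K$. By monotonicity $G$ would be a cone with vertex $X$, that is, $G=K+X$. Then (M4) would give $G=K$, a contradiction.

\smallskip
\emph{Step 2: a smooth vertical limit.} Let $U_j\to K$ and fix a point $(y,0)\in K$. For large $j$ we have $u_j(y)>0$. The set $U_j-u_j(y)e$ is then contained in $U_j$ and has $(y,0)$ on its boundary. A subsequence converges to some $F\in\cL$ with $F\subset K$ and $F\ne K$.

By \eqref{inside}, the continuous function $d(Z)=\dist(Z,\partial F)$ is positive on $L$. For $\varepsilon>0$, let $Z_\varepsilon$ minimize $d(Z)+\varepsilon|Z|$ over $L$, and put
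\[
G_\varepsilon=(F-Z_\varepsilon)/d(Z_\varepsilon)\subset K.
\]
The choice of $Z_\varepsilon$ gives
\[
\dist(0,\partial G_\varepsilon)=1,\qquad \dist(Z,\partial G_\varepsilon)\ge1-\varepsilon|Z|\quad\text{for all } Z\in L.
\]
Along a sequence $\varepsilon\to0$ we obtain $G\in\cL$ with $G\subset K$, and a point $X_0\in\Sigma:=\partial G$, such that
\[
|X_0|=1=\dist(L,\Sigma).
\]
In particular $G\ne K$, so $\Sigma$ is smooth. Moreover $X_0\perp L$. The unit ball lies outside $G$ and touches $\Sigma$ at $X_0$, so $\nu(X_0)=-X_0$. The non-negative Jacobi field $\nu\cdot e$ therefore vanishes at $X_0$, and the strong maximum principle gives
\begin{equation}\label{vertical}
\nu\cdot e\equiv0\quad\text{on }\Sigma.
\end{equation}

\smallskip
\emph{Step 3: the maximal rank $r$ of $A$ on $\Sigma$ is at least $n-1$.} Suppose that $r\le n-2$. The set $\Sigma_r$ of points of rank $r$ is dense in $\Sigma$, by analyticity. Let $X\in\Sigma_r$. Since $N-r>\dim L$, (M6) provides a unit vector $\xi\notin L$ such that
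\begin{equation}\label{line}
X+s\xi\in\Sigma,\qquad \nu(X+s\xi)=\nu(X)\qquad\text{for all }s\in\R.
\end{equation}
The points $\xi+X/s$ lie on $\Sigma/s$, which converges to $\partial K$ as $s\to+\infty$. So $\xi\in\partial K\setminus L$ is a regular point of $\partial K$, and smooth convergence shows that $\nu(X)$ is the outer normal to $K$ at $\xi$. Also $\xi+X/s\in K$ for all $s>0$, and hence $X\cdot\nu(X)\le0$. By density of $\Sigma_r$, the Jacobi field
\[
\varphi=-X\cdot\nu
\]
is non-negative on all of $\Sigma$. It is therefore superharmonic.

Let $\mu=\inf_\Sigma\varphi$. Applying (M5) to $\varphi-\mu$ gives
\[
R^{-N}\int_{\Sigma\cap B_R(X_0)}(\varphi-\mu)\longrightarrow0\qquad\text{as }R\to\infty.
\]
Thus the Jacobi fields $\varphi(s\,\cdot)$ on $\Sigma/s$ tend to $\mu$ in $L^1$ on bounded sets. By (M1) they do so uniformly near any regular point of $\partial K$. Now $\varphi$ is constant on the line \eqref{line}, because $\xi\cdot\nu(X)=0$. Hence
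\[
\varphi(X)=\lim_{s\to+\infty}\varphi(X+s\xi)=\mu\qquad\text{for every }X\in\Sigma_r.
\]
It follows that $\varphi\equiv\varphi(X_0)=1$, and the Jacobi equation gives $A\equiv0$. This is impossible, since the blow-down $K$ of $G$ is singular.

\smallskip
\emph{Step 4: conclusion.} Choose $X\in\Sigma$ where $A$ has rank $r\ge n-1$, and let $V_0\subset T_X\Sigma$ be the range of $d\nu$ at $X$. By \eqref{vertical}, $V_0\subset\R^N$. The map $\pi_{V_0}\nu:\Sigma\to V_0$ vanishes at $X$ and is a submersion there.

Now take a sequence $U_j\to G$ and fix $p\in V_0$. On $\partial U_j$ consider the map
\[
h_j=\pi_{V_0}\nu+(\nu\cdot e)\,p=\frac{p-\pi_{V_0}\nabla u_j}{\sqrt{1+|\nabla u_j|^2}}.
\]
By (M1) and \eqref{vertical}, $h_j$ converges to $\pi_{V_0}\nu$ in $C^1$ near $X$. So $h_j$ has a zero for large $j$. Thus $p$ is a value of $\pi_{V_0}\nabla u_j$, and hence of $\pi_{V_0}\nabla u$.
\end{proof}

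\begin{proof}[Proof of Theorem \ref{models} (ii)]
Let $U_j\to K=P\times W\times\R$. Let $B$ be the closed unit ball of $V$, and let $\Gamma=\partial P\cap\partial B$ be the link. Assume that $\pi_V\nabla u$ omits a value $p\in V$. Then the functions
\[
f_j:V\to\R,\qquad f_j(y)=u_j(y)-p\cdot y,
\]
have no critical points. We show that $\Gamma$ is a homology sphere.

Fix $y_0\in\Gamma$ and let $\omega$ be the outer normal to $P$ at $y_0$. For small $\varepsilon>0$ put
\[
y_\pm=y_0\mp\varepsilon\omega,\qquad s_j^\pm=u_j(y_\pm).
\]
Then $y_+\in P$ and $y_-\notin\overline P$, so $s_j^-<0<s_j^+$ for large $j$.

\smallskip
\emph{Step 1: the levels on $\partial B$.} We claim that $\varepsilon$ can be chosen so that, for all large $j$, every $s\in[s_j^-,s_j^+]$ is a regular value of $f_j|_{\partial B}$, with level set diffeomorphic to $\Gamma$.

Otherwise there are $\varepsilon_k\to0$, $j_k\to\infty$ and levels $s_k$ in the corresponding intervals for which this fails. We may assume that all $s_k$ have the same sign. By the intermediate value theorem, the boundary of $E_k=U_{j_k}-s_ke$ passes within $\varepsilon_k$ of $(y_0,0)$. Any subsequential limit of $E_k$ either contains $K$ or is contained in it, and has $(y_0,0)$ on its boundary. By (M3), $E_k\to K$.

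The compact manifold $T=\{(y,p\cdot y):y\in\partial B\}$ meets $\partial K$ transversally, at regular points, in a copy of $\Gamma$. By (M1), for large $k$ it also meets $\partial E_k$ transversally, in a manifold diffeomorphic to $\Gamma$. But $T\cap\partial E_k$ is the lift to $T$ of $\{f_{j_k}=s_k\}\cap\partial B$, and transversality means that $s_k$ is a regular value. This contradiction proves the claim. We fix such an $\varepsilon$.

\smallskip
\emph{Step 2: the extreme levels.} Along a subsequence, $U_j-s_j^\pm e\to F^\pm$, where $F^+\subset K\subset F^-$. Since $(y_\pm,0)\in\partial F^\pm$, neither set equals $K$. By (M3),
\[
\overline{F^+}\subset K,\qquad \overline K\subset F^-.
\]
The compact set $\{(y,p\cdot y):y\in B\setminus P\}$ therefore lies outside $\overline{F^+}$, while $\{(y,p\cdot y):y\in B\cap\overline P\}$ lies in $F^-$. For large $j$ this gives
\begin{equation}\label{levels}
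f_j<s_j^+\ \text{ on }B\setminus P,\qquad f_j>s_j^-\ \text{ on }B\cap\overline P.
\end{equation}

\smallskip
\emph{Step 3: topology.} Fix such a $j$ and drop it from the notation. Put
\[
X_s=\{f\ge s\}\cap B,\qquad Y_s=\{f\le s\}\cap B.
\]
Neither $f$ nor $f|_{\partial B}$ has a critical value in $[s^-,s^+]$. So on $B\cap f^{-1}([s^-,s^+])$ there is a smooth vector field $\tau$, tangent to $\partial B$, with $df(\tau)=1$. Its flow shows that all the inclusions
\[
X_{s^+}\subset X_0\subset X_{s^-},\qquad Y_{s^-}\subset Y_0\subset Y_{s^+}
\]
are homotopy equivalences. On the other hand, \eqref{levels} gives
\[
X_{s^+}\subset B\cap\overline P\subset X_{s^-},\qquad Y_{s^-}\subset B\setminus P\subset Y_{s^+}.
\]
The two middle sets are star-shaped about $0$. A homotopy equivalence which factors through a contractible space has contractible domain and target. Hence $X_0$ and $Y_0$ are contractible.

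Since $X_0\cup Y_0=B$, the Mayer--Vietoris sequence shows that $Z=X_0\cap Y_0$ is acyclic. It is a compact orientable manifold, so by Lefschetz duality $\partial Z$ is a homology sphere. By Step 1, $\partial Z$ is diffeomorphic to $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the model given by Theorem \ref{models} (i). Since $\dim V\ge8$, we have $\dim V_0\ge7$. Surjectivity passes to subspaces, so (a) follows. If $\dim V\ge9$, then $\dim V_0\ge8$. If $\dim V=8$ and (H) holds, then Theorem \ref{models} (ii) applies. This proves (b).

For (c), suppose that $D^2u$, and hence the second fundamental form of $M$, has rank at most $7$ everywhere. By (M6), $M$ contains an affine subspace $X+Q$, with $\dim Q\ge N-7$, along which $\nu$ is constant. Since $\nu(X)\cdot e>0$, we have $e\notin Q$.

Let $K=\lim U/R_j$ be a blow-down. Then $Q\subset\partial K$. If some $\xi\in Q$ were a regular point of $\partial K$, the normals $\nu(X+R_j\xi)=\nu(X)$ would converge to a horizontal vector, which is false. So $Q\subset\Sing\partial K$. As $K$ is invariant under vertical translations, $\Sing\partial K$ contains $Q\oplus\R e$. This subspace has dimension at least $N-6$, whereas $\dim\Sing\partial K\le N-7$ by (M1).
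\end{proof}

\begin{proof}[Proof of Theorem \ref{bloch}]
Choose $R_j\to\infty$ such that $U/R_j$ converges to a cone $K=P\times\R$, and let $W$ be the spine of $P$. Here $P\subset\R^N$ may have non-isolated singularities. Since $W\subset\Sing\partial P$, we have $\dim W\le N-8$.

Fix $\gamma'\in(\gamma,\gamma_N)$. By Simon's growth theorem \cite{S08}, there is $c>0$ such that $\sup_{M\cap B_R}|\nabla u|\ge cR^{\gamma'}$ for all large $R$. Applying (M5) to the positive superharmonic function $\nu\cdot e=(1+|\nabla u|^2)^{-1/2}$, we get
\[
R^{-N}\int_{M\cap B_R}\nu\cdot e\le CR^{-\gamma'}.
\]
Thus the Jacobi fields $R_j^\gamma\,\nu\cdot e$ on $M/R_j$ tend to zero in $L^1$ on bounded sets. By (M1),
\begin{equation}\label{decay}
R_j^\gamma\,\nu\cdot e\to0\quad\text{uniformly near compact subsets of }\Reg\partial K.
\end{equation}

Suppose that \eqref{disc} fails along a subsequence. Identify $\R^2$ with $\mathbb C$, and let $p_j$ be an omitted value with $|p_j|\le R_j^\gamma$. On $M/R_j$ define
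\[
\zeta_j=\nu\cdot v_1+i\,\nu\cdot v_2+p_j\,\nu\cdot e
=\frac{p_j-(\partial_{v_1}u+i\,\partial_{v_2}u)}{\sqrt{1+|\nabla u|^2}},
\]
where the derivatives of $u$ are evaluated at $R_jx$. This function has no zeros on the part of $M/R_j$ lying over $\{1<|x|<2\}$. That part is a graph over an annulus of $\R^N$, so it is simply connected. Hence $\zeta_j$ has winding number zero along every loop in it.

On $\Reg\partial P$ put $\zeta=\nu\cdot v_1+i\,\nu\cdot v_2$, and let $\sigma$ be a loop in $\{\zeta\ne0\}$. Since $\zeta$ is constant along rays, we can move $\sigma$ radially into $\{|x|=3/2\}$. By (M1), the loop $(\sigma,0)\subset\Reg\partial K$ is the uniform limit of loops $\sigma_j\subset M/R_j$ along which the normals converge. By \eqref{decay}, $\zeta_j\circ\sigma_j\to\zeta\circ\sigma$ uniformly. So $\zeta$ has winding number zero along $\sigma$.

Proposition \ref{angle} below now shows that a non-trivial combination of $v_1$ and $v_2$ lies in $W$. This contradicts the hypothesis.
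\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
Suppose that $u$ is not affine, and take $W$ from Theorem \ref{bloch}. Since $\dim W\le N-8$, one of the $N-7$ given coordinate vectors, say $e_\alpha$, is not in $W$. Choose $v_2\notin W+\R e_\alpha$ and $\gamma'\in(\gamma,\gamma_N)$. By \eqref{disc} with exponent $\gamma'$, the function $\partial_\alpha u$ takes both values $\pm R_j^{\gamma'}$ in the ball of radius $2R_j$. For large $j$ this contradicts the one-sided bound.
\end{proof}

It remains to prove the result on cones that was used for Theorem \ref{bloch}.

\begin{proposition}\label{angle}
Let $P\subset\R^m$ be a singular minimal cone, and let $v_1,v_2$ be linearly independent. On $S=\Reg\partial P$ put $\zeta=\nu\cdot v_1+i\,\nu\cdot v_2$. If $\zeta$ has winding number zero along every loop in $\Omega=\{\zeta\neq0\}$, then the spine of $P$ contains a non-trivial linear combination of $v_1$ and $v_2$.
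\end{proposition}

\begin{proof}
By (M1) the singular set has zero $\mathcal H^{m-3}$ measure, and $\mathcal H^{m-1}(S\cap B_r(X))\le Cr^{m-1}$ for every ball. The usual covering argument gives Lipschitz functions $0\le\eta_k\le1$, vanishing near $\Sing\partial P\cap\overline B_3$, such that
\[
\eta_k\to1\ \text{ pointwise on } S,\qquad \int_{S\cap B_3}|\nabla\eta_k|^2\to0.
\]
Multiply $\eta_k$ by a fixed cut-off function and insert the product in the stability inequality. Fatou's lemma then gives $|A|\in L^2(S\cap B_2)$. Hence $|\nabla\zeta|\in L^2(S\cap B_2)$.

By hypothesis we can write $\zeta=\rho e^{i\theta}$ on $\Omega$, with $\rho>0$ and $\theta$ smooth and real-valued. Both functions are constant along rays. Since $\Delta\zeta=-|A|^2\zeta$, the vector field
\[
J={\rm Im}(\bar\zeta\,\nabla\zeta)=\rho^2\nabla\theta
\]
is divergence-free. It is orthogonal to the radial direction, and
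\[
|J|\le\rho|\nabla\zeta|,\qquad|\nabla\rho|\le|\nabla\zeta|.
\]

Let $\beta$ be a radial cut-off function, with $0\le\beta\le1$, equal to $1$ on $B_1$ and supported in $B_2$. For $\varepsilon>0$ let $\chi_\varepsilon=\min\{1,(\rho/\varepsilon-1)^+\}$. The function $\beta\,\eta_k\,\chi_\varepsilon\arctan\theta$ is Lipschitz and has compact support in $\Omega$. We test ${\rm div}\,J=0$ against it. As $J\cdot\nabla\beta=0$, this yields
\[
\int_\Omega\beta\,\eta_k\,\chi_\varepsilon\,\frac{\rho^2|\nabla\theta|^2}{1+\theta^2}
\le\pi\int_{B_2\cap\{\varepsilon<\rho<2\varepsilon\}}|\nabla\zeta|^2
+C\int_{S\cap B_2}|\nabla\zeta|\,|\nabla\eta_k|.
\]
The last integral tends to zero as $k\to\infty$, by the Cauchy--Schwarz inequality. The first integral on the right tends to zero as $\varepsilon\to0$, by dominated convergence. So $\nabla\theta=0$ on $\Omega\cap B_1$, and by homogeneity on all of $\Omega$.

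If $\Omega$ is empty, put $v=v_1$. Otherwise let $\theta_0$ be the value of $\theta$ on a component of $\Omega$, and put
\[
v=-(\sin\theta_0)\,v_1+(\cos\theta_0)\,v_2.
\]
In both cases $\nu\cdot v$ vanishes on a non-empty open subset of $S$. Since $S$ is analytic and connected, $\nu\cdot v\equiv0$. The distributional derivative of ${\bf 1}_P$ in the direction $v$ is therefore zero, which means that $v$ belongs to the spine of $P$.
\end{proof}

\end{document}
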